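\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cH}{\mathcal H}

\title{\bf Krylov Complexity for the Plane Wave Matrix Model\\ at Finite Mass Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Krylov state complexity of Gaussian states in the BMN matrix model at arbitrary mass deformation $\mu$. The analysis covers the fuzzy sphere and Coulomb reductions, as well as the full supersymmetric model at every $N\ge2$. In the first part we prove that the Lanczos coefficients grow \emph{quadratically}, $a_n\sim2b_n\sim2\pi^2n^2/\kappa^2$, and we compute $\kappa$ for each model. In the full model it is independent of $N$. In the second part we prove that the complexity is finite for $|t|<t_*=\kappa^2/2\pi$. For the integrable fuzzy sphere at every $\mu>0$, and for the $U(N)$ BFSS model, it is \emph{infinite} for all $|t|>t_*$, because the probability of lying beyond site $n$ of the Krylov chain is $n^{-t_*/|t|+o(1)}$. The $U(N)$ BMN model also diverges at a finite time when $\mu t_*$ is small, provided its centre of mass is squeezed. The linear scaling with $\mu$ found earlier therefore describes only the beginning of the chain.
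\end{abstract}

\section{Introduction and General Idea}

Krylov complexity \cite{Parker,Bala} turns time evolution into hopping on a half line. The site energies $a_n$ and hopping amplitudes $b_n$ are the Lanczos coefficients, and the complexity is the mean position on the chain. Its initial growth is $b_1^2t^2$ in any system. Information about a particular theory lies mostly at large $n$ and at finite times.

For the BMN Plane Wave Matrix Model \cite{BMN}, Roychowdhury \cite{R1,R2} computed $a_0,a_1,b_1,b_2$ for a Gaussian state in three reductions taken from \cite{Asano}. These are the pulsating fuzzy sphere (PFS), the integrable fuzzy sphere (IFS) and the Coulomb model. He found coefficients proportional to $\mu$ at large $\mu$, and $C(t)\simeq\zeta\mu^2t^2$ at early times, and he left intermediate $\mu$ as an open problem. Later work treats moments, Krylov entropy and thermal states, at early times or with model spectral densities \cite{R3,R4,R5}. The PFS model has also been studied numerically \cite{Huh}. The complete Lanczos sequence of a Gaussian state is known for the harmonic oscillator, where it is asymptotically linear in $n$ \cite{Hashimoto,AB}.

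In this paper we determine the large $n$ behaviour of the Lanczos coefficients with the interactions kept exactly, and we follow the complexity to finite times. To our knowledge neither was known for any of these models.

The Lanczos coefficients are the recurrence coefficients of the spectral measure of the initial state \cite{Muck}. For smooth exponential weights their growth is given by the solution of Freud's conjecture \cite{LMS}; see \cite{PQ,MVW} for recent applications to Krylov dynamics. Those results do not apply directly here, since the measure is not known explicitly and is typically pure point. We show that at high energy it cannot be distinguished, by polynomials of the relevant degree, from a smooth weight of size $e^{-\kappa\sqrt E}$. We then use loop equations of the kind familiar from random matrices \cite{Johansson}, in a form that remains valid for discrete measures.

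\subsection{BMN matrix model: short review}

With canonically normalized Hermitian $N\times N$ matrices $x^r$, $r=1,\dots,9$, the Hamiltonian is
\begin{align}
\cH&=-\tfrac12\nabla^2+V(x)+F(x),\label{H}\\
V&=\Tr\Big[\frac12\Big(\frac\mu3\Big)^2x_i^2+\frac12\Big(\frac\mu6\Big)^2x_a^2+\frac{i\mu g}{3}\epsilon_{ijk}x^ix^jx^k-\frac{g^2}4[x^r,x^s]^2\Big].
\end{align}
Here $g>0$, $i=1,2,3$ and $a=4,\dots,9$. The term $F$ contains the fermion mass and Yukawa couplings. It is a Hermitian matrix on the finite dimensional fermion space, and it is affine in $x$. One has $V\ge0$, and supersymmetry gives $\cH\ge0$ on gauge invariant states \cite{BMN,DSV}. The choice $\mu=0$ is the BFSS model \cite{BFSS}, and $F=0$ is the bosonic model.

\paragraph{General setting.} We consider any operator \eqref{H} on $\mathbb R^d$ with $F$ Hermitian and affine, and with $V$ a real polynomial of degree four that is bounded below. Let $V_4$ be the quartic part of $V$. The normalized initial state is
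\begin{equation}\label{state}
\Psi_0(x)=u(x)\,e^{-S(x)/2},
\end{equation}
where $S$ is a positive definite quadratic form and $u$ is a vector valued homogeneous polynomial of degree $d_0\ge0$. Define
\begin{equation}\label{kappa}
\kappa=\min\{S(x):V_4(x)=1\}.
\end{equation}
We assume that $u\ne0$ at the minimizers, and that the spectral measure $\nu$ of $\cH$ in the state $\Psi_0$ has support bounded below. Adding a constant to $V$, we place the support in $[0,\infty)$.

The Krylov basis is $\ket{K_n}=p_n(\cH)\ket{\Psi_0}$, where the $p_n$ are the orthonormal polynomials of $\nu$. As usual,
\begin{gather}
\cH\ket{K_n}=a_n\ket{K_n}+b_n\ket{K_{n-1}}+b_{n+1}\ket{K_{n+1}},\\
\psi_n(t)=\braket{K_n|e^{-it\cH}|\Psi_0},\qquad C(t)=\sum_n n|\psi_n(t)|^2.
\end{gather}

\paragraph{Full model.} Take $S=s_1\Tr x_i^2+s_2\Tr x_a^2$ with $s_1,s_2>0$, and let $u$ be a constant gauge invariant fermion state. The vacuum of the free theory has $s_1=\mu/3$ and $s_2=\mu/6$. Ge, Xu, You and Zhou \cite{GXYZ} proved that Hermitian matrices obey
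\begin{equation}
-\sum_{r,s}\Tr[x^r,x^s]^2\le\frac43\Big(\sum_r\Tr x_r^2\Big)^2.
\end{equation}
Three Pauli matrices in a $2\times2$ block give equality, with both sides equal to $48$. Placing them in directions with the smaller of $s_1,s_2$, we obtain $\kappa=\sqrt3\,s_0/g$ for every $N\ge2$, where $s_0=\min(s_1,s_2)$.

\paragraph{Reduced models.} We use the potentials and the Gaussian $S=2\mu(x^2+y^2)$ of \cite{R2}:
\begin{align}
V_{\rm IFS}&=\tfrac{\mu^2}2(x^2+y^2)-\mu y^3-3\mu x^2y+\tfrac12(x^4+y^4)+3x^2y^2,\label{IFS}\\
V_{\rm PFS}&=\tfrac{\mu^2}8(x^2+4y^2)-\mu y^3+\tfrac12(x^2+y^2)^2,\\
V_{\rm C}&=\tfrac{\mu^2}{2}(4x^2+y^2)+2y^4+6x^2y^2.
\end{align}
In the Coulomb model $\mu$ is the rescaled mass of \cite{R2}, and there is a further term $\mathcal Q^2/2y^2$, which has infinite expectation value in a plain Gaussian. We therefore restore the cyclic angle from which this term arises. We set $y^2=y_1^2+y_2^2$ and take $u\propto(y_1+iy_2)^{\mathcal Q}$ with integer charge $\mathcal Q\ge0$. The maxima of $V_4$ on the unit sphere are $1$, $\frac12$ and $\frac94$ in the three models. The last is attained at $y^2=\frac34$, where $u\neq0$.

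\subsection{Summary of results}

Section \ref{sec2} proves the following law. Its constants are listed in Table \ref{tab}.

\begin{theorem}\label{T1}
In the general setting above,
\begin{equation}
\lim_{n\to\infty}\frac{b_n}{n^2}=\frac{\pi^2}{\kappa^2},\qquad\lim_{n\to\infty}\frac{a_n}{n^2}=\frac{2\pi^2}{\kappa^2}.
\end{equation}
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Model & $\kappa$ & $\lim b_n/n^2$ & $t_*=\kappa^2/2\pi$\\ \hline\hline
IFS & $2\mu$ & $\pi^2/(4\mu^2)$ & $2\mu^2/\pi$\\
PFS & $2\sqrt2\,\mu$ & $\pi^2/(8\mu^2)$ & $4\mu^2/\pi$\\
Coulomb, any integer $\mathcal Q\ge0$ & $4\mu/3$ & $9\pi^2/(16\mu^2)$ & $8\mu^2/(9\pi)$\\
Full model, any $N\ge2$, $\mu\ge0$ & $\sqrt3\,s_0/g$ & $\pi^2g^2/(3s_0^2)$ & $3s_0^2/(2\pi g^2)$\\
Full model, free vacuum & $\mu/(2\sqrt3\,g)$ & $12\pi^2g^2/\mu^2$ & $\mu^2/(24\pi g^2)$\\ \hline
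\end{tabular}
\caption{The constants in Theorems \ref{T1} and \ref{T2}. They are exact in $\mu$, $g$ and $N$.}\label{tab}
\end{table}

Section \ref{sec3} concerns the tail $T_n(t)=\sum_{k\ge n}|\psi_k(t)|^2$, in terms of which $C(t)=\sum_{n\ge1}T_n(t)$.

\begin{theorem}\label{T2}
Let $t_*=\kappa^2/2\pi$ and fix $t\ne0$.
\begin{enumerate}
\item[(a)] In the general setting, $\sum_n|\psi_n(t)|^2=1$ and $T_n(t)\le n^{-t_*/|t|+o(1)}$ as $n\to\infty$. Hence $C(t)<\infty$ for $|t|<t_*$.
\item[(b)] For the IFS model with any $\mu>0$, and for the $U(N)$ BFSS model with any $N\ge2$,
\begin{equation}\label{tail}
T_n(t)=n^{-t_*/|t|+o(1)}.
\end{equation}
Hence $C(t)=\infty$ for all $|t|>t_*$.
\item[(c)] There is an absolute constant $c_0>0$ such that, in the $U(N)$ BMN model with $N\geq2$ and $s_2\ne\mu/6$, one has $C(t)=\infty$ whenever $(1+\theta)t_*\le|t|<3c_0\theta^2/\mu$ for some $\theta\in(0,1]$.
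\end{enumerate}
\end{theorem}

For the width $s_1=s_2=2\mu$ used in \cite{R2}, we have $\mu t_*=6\mu^3/\pi g^2$. When $\mu^3/g^2$ is small, (a) and (c) place the onset of the divergence in the full model at $t_*(1+O(\mu^{3/2}/g))$.

\paragraph{Comparison with large $\mu$.} Rescaling the coordinates by $\mu^{-1/2}$ turns $\cH/\mu$ into a harmonic oscillator plus polynomial terms of order $\mu^{-3/2}$. At fixed $n$ the Lanczos coefficients depend on finitely many moments, so they tend to the harmonic ones. For the IFS model the harmonic Krylov basis consists of Laguerre polynomials in $2\mu(x^2+y^2)$ times $\Psi_0$. The standard $su(1,1)$ solution \cite{Bala,Hashimoto} then gives
\begin{equation}\label{harm}
a_n=\tfrac54(2n+1)\mu,\qquad b_n=\tfrac34n\mu,\qquad C(t)=\tfrac9{16}\sin^2\mu t.
\end{equation}
This reproduces $a_0,a_1,b_1$ of \cite{R2}.\footnote{It gives $b_2=3\mu/2$, in place of the value $14\mu$ listed there. The value $3\mu/2$ also follows from $b_2^2=N_2/N_1$ with the norms $N_1,N_2$ computed in \cite{R2}.} Our theorems show that \eqref{harm} fails at large $n$ and late times for every finite $\mu$. The two laws for $b_n$ cross at $n=3\mu^3/\pi^2$, and the complexity is infinite after $t=2\mu^2/\pi$.

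Below, $B$ and $c$ denote positive constants that are independent of $n$ and may change from line to line.

\section{Lanczos coefficients for matrix model}\label{sec2}

We use the variables $x=\sqrt n\,z$ and $E=n^2\xi$. Let $\nu_n$ be the measure $\nu$ in the variable $\xi$, and put
\[
V_n(z)=n^{-2}V(\sqrt n\,z),\qquad Q(\xi)=\kappa\sqrt\xi.
\]
The coefficients of $V_n$ differ from those of the quartic part $V_4$ by $O(n^{-1/2})$.

\subsection{Short time expansion}

We start from an expansion of Wigner--Kirkwood type. Define operators $L_0,L_1,L_2$ and polynomials $C_j$ by
\begin{gather}
L_0+\tau L_1+\tau^2L_2=-\tfrac12\big(\nabla+\tau\nabla V-\tfrac12\nabla S\big)^2+F,\\
(j+1)C_{j+1}=L_0C_j+L_1C_{j-1}+L_2C_{j-2},\qquad C_0=u,\quad C_{-1}=C_{-2}=0.\label{rec}
\end{gather}
As formal power series in $\tau$,
\begin{equation}\label{formal}
e^{\tau\cH}\Psi_0=e^{\tau V-S/2}\sum_j\tau^jC_j.
\end{equation}
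Since $L_i$ raises the degree by at most $2i+2$, we have $\deg C_j\le d_0+2j$. Set $C_{j,n}(z)=n^{-j-d_0/2}C_j(\sqrt n\,z)$, and let $c_{j,n}$ be the real polynomial $\re(u^\dagger C_{j,n})$. Only the terms of top degree in \eqref{rec} survive as $n\to\infty$. Thus $C_{j,n}\to uA_j$, where
\begin{equation}\label{A}
\sum_j\tau^jA_j(z)=A(\tau,z)=\exp\Big[-\frac12\int_0^\tau\big(\tau'\nabla V_4-\tfrac12\nabla S\big)^2d\tau'\Big].
\end{equation}
Note that $A>0$ for real arguments.

\begin{lemma}\label{L1}
For $0\le j\le n$ and $z\in\mathbb C^d$,
\begin{equation}\label{Cb}
|C_{j,n}(z)|\le B^{j+1}(j!)^{-1/3}\max(1,|z|)^{d_0+2j}.
\end{equation}
For a real Schwartz function $f(\xi)=\int\hat f(k)e^{-ik\xi}dk$,
\begin{gather}
\int f\,d\nu_n=n^{d_0+d/2}\sum_{j\le n}\int n^{-j}f^{(j)}(V_n(z))\,c_{j,n}(z)\,e^{-nS(z)}dz+\mathcal R,\label{exp}\\
|\mathcal R|\le B^n(n!)^{-1/3}\int|\hat f(k)|\,(1+|k|/n)^{n+3}dk.\label{rem}
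\end{gather}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the sum of the norms of the coefficients of a polynomial in $z$. The operator $n^{-1-i}L_i$ is a polynomial of fixed degree in $z$ and $n^{-1}\partial_z$, with bounded coefficients. It is therefore bounded, uniformly in $n$, on polynomials of degree at most $d_0+2n$. By \eqref{rec},
\[
(j+1)\|C_{j+1,n}\|\le B\big(\|C_{j,n}\|+\|C_{j-1,n}\|+\|C_{j-2,n}\|\big).
\]
Since $(j+1)^3(j-2)!\ge(j+1)!$, induction gives \eqref{Cb}.

Let $\tilde\Psi(t)$ be the right side of \eqref{formal} at $\tau=-it$, truncated to $j\le n$. It is a Schwartz function. By \eqref{rec}, $(i\partial_t-\cH)\tilde\Psi$ equals $e^{-itV-S/2}$ times six terms of the form $\pm\tau^{i+j}L_iC_j$, with $j\le n\le i+j$. The $L^2$ norm of $\max(1,|z|)^{d_0+2n+6}e^{-nS(z)/2}$ is at most $B^n$. Duhamel's formula and unitarity then give
\[
\|e^{-it\cH}\Psi_0-\tilde\Psi(t)\|_2\le B^n(n!)^{-1/3}(1+n|t|)^{n+3}.
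\]
Put $t=k/n^2$, integrate against $\hat f$, and take the real part of the inner product with $\Psi_0$.
\end{proof}

\subsection{The spectral measure at high energy}

We test $\nu_n$ on functions
\begin{equation}\label{test}
f(\xi)=R(\xi)\,e^{-Ln(\xi-\xi_0)^2},\qquad R\text{ a real polynomial},\quad\deg R\le Dn,
\end{equation}
and we write $I=[\xi_0-\delta,\xi_0+\delta]$.

\begin{proposition}\label{P1}
Let $J\subset(0,\infty)$ be a compact interval. For large $n$ there are positive smooth functions $w_n$ on a fixed neighbourhood of $J$ with
\begin{equation}\label{w}
\log w_n=-nQ+O(\sqrt n),\qquad w_n'/w_n=-nQ'+O(\sqrt n),
\end{equation}
and with the following property. For every sufficiently small $\delta>0$, every $D$ and every $L\ge L_0(\delta,D)$,
\begin{equation}\label{comp}
\Big|\int f\,d\nu_n-\int_Ifw_n\,d\xi\Big|+\Big|\int f'\,d\nu_n+\int_Ifw_n'\,d\xi\Big|\le e^{-cn}\int_I|f|w_n\,d\xi
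\end{equation}
for all large $n$, uniformly in $\xi_0\in J$ and in $f$ of the form \eqref{test}.
\end{proposition}

\begin{proof}
\emph{Step 1: the test functions.} Let $M=\sup_I|f|$ and $s=\xi-\xi_0$. We have $|R|\le e^nM$ for $|s|\le L^{-1/2}\le\delta$. Chebyshev's growth bound gives $|R|\le e^nM(1+2\sqrt L|s|)^{Dn}$ for complex $s$. If $L\delta^2$ is large, it follows that $|f|\le Me^{-Ln|s|^2/2}$ for $|\re s|\ge3\delta/4$, $|\im s|\le\delta/4$. In particular $\|f\|_2\le BM$, and Cauchy's estimate gives
\begin{equation}\label{out}
|f^{(j)}(\xi)|\le(Bn)^jMe^{-L\delta^2n/4}\qquad(s\text{ real},\ |s|\ge\delta,\ j\le2n).
\end{equation}
The function $f$ lies in the first $Dn+1$ levels of an oscillator of frequency $2Ln$. Ladder operators give $\|f^{(j)}\|_2\le(Bn)^j\|f\|_2$ for $j\le2n$. Hence
\begin{equation}\label{in}
\|f^{(j)}\|_\infty\le(Bn)^{j+1}M\quad(j<2n),\qquad\int_I|f|\,d\xi\ge cM/n^2,
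\end{equation}
where the second bound follows from the first with $j=1$. The same $L^2$ bounds show that $|\mathcal R|\le B^n(n!)^{-1/3}M$.

\emph{Step 2: discarding regions.} Write $z=r\omega$ with $S(\omega)=1$ and $dz=r^{d-1}dr\,d\omega$. Put $k(\omega)=V_4(\omega)^{-1/2}$, whose minimum is $\kappa$. Fix $\eta>0$ such that $u\ne0$ on $\Omega=\{\omega:k(\omega)\le\kappa+\eta\}$. Call a term \emph{negligible} if it is $O(Me^{-n(\kappa+\eta/2)\sqrt{\xi_0}})$. The remainder $\mathcal R$ is negligible.

For $j\le n$ and $0<\epsilon\le1$ we have $\max(1,|z|)^{2j}\le\epsilon^{-j}e^{\epsilon n|z|^2}$. Thus \eqref{Cb} implies, for any fixed $B$ and any $\epsilon>0$,
\begin{equation}\label{sum}
\sum_{j\le n}B^j|c_{j,n}(z)|\le B_\epsilon\,e^{\epsilon nS(z)}.
\end{equation}
By \eqref{out} and \eqref{sum}, the region $V_n(z)\notin I$ in \eqref{exp} is negligible for large $L$. In the region $V_n(z)\in I$, $\omega\notin\Omega$, we have $S(z)\ge(\kappa+\eta)\sqrt{\xi_0-\delta}-o(1)$. By \eqref{in} and \eqref{sum}, this region is negligible for small $\delta$.

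\emph{Step 3: the density.} For $\omega\in\Omega$, $\xi$ near $J$ and large $n$, the equation $V_n(r\omega)=\xi$ has exactly one positive root $r_n(\xi,\omega)$. It is analytic in a fixed complex neighbourhood of $J$, where
\begin{equation}\label{rn}
r_n^2=k(\omega)\sqrt\xi+O(n^{-1/2}).
\end{equation}
In that neighbourhood $h_{j,n}=c_{j,n}(r_n\omega)\,r_n^{d-1}\partial_\xi r_n$ is bounded by $B^{j+1}(j!)^{-1/3}$. Cauchy's estimate on a circle of radius $ci/n$ gives, on a smaller neighbourhood,
\begin{equation}\label{cauchy}
\big|e^{nr_n^2}(n^{-1}\partial_\xi)^i\big(h_{j,n}e^{-nr_n^2}\big)\big|\le B^{i+j+1}(j!)^{-1/3}\qquad(i,j\le n).
\end{equation}
In the remaining part of \eqref{exp}, change variables from $r$ to $\xi\in I$ and integrate the $j$th term by parts $j$ times. The boundary terms are negligible by \eqref{out} and \eqref{cauchy}. What is left is $\int_Ifw_n\,d\xi$, where
\begin{equation}
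w_n=n^{d_0+d/2}\int_\Omega\mathcal A_n\,e^{-nr_n^2}d\omega,\qquad\mathcal A_n=e^{nr_n^2}\sum_{j\le n}(-n^{-1}\partial_\xi)^j\big(h_{j,n}e^{-nr_n^2}\big).
\end{equation}
By \eqref{cauchy} the $\mathcal A_n$ are uniformly bounded analytic functions of $\xi$, so $\partial_\xi\mathcal A_n=O(1)$. By dominated convergence they tend uniformly, for real $\xi$, to
\[
|u(r\omega)|^2A(\partial_\xi r^2,r\omega)\,r^{d-1}\partial_\xi r>0,\qquad r^2=k(\omega)\sqrt\xi.
\]
The set $\{k\le\kappa+1/n\}$ has measure at least $cn^{-d}$, since $k$ is Lipschitz on $\Omega$. With \eqref{rn} this gives the first relation in \eqref{w}. It also shows that, for $B$ large, the directions with $k>\kappa+Bn^{-1/2}$ carry a fraction $O(e^{-\sqrt n})$ of $w_n$. In all other directions $\partial_\xi r_n^2=Q'+O(n^{-1/2})$, which gives the second relation.

\emph{Step 4.} We have shown that the first term in \eqref{comp} is negligible. The function $f'$ is of the form \eqref{test} with $D+1$ in place of $D$. After one more integration by parts, the second term is therefore negligible up to a factor $(Bn)^2$. On the other hand, \eqref{w} and \eqref{in} give
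\[
\int_I|f|w_n\,d\xi\ge Me^{-n\kappa\sqrt{\xi_0+\delta}-O(\sqrt n)}.
\]
Since $\eta$ does not depend on $\delta$, this proves \eqref{comp} for small $\delta$.
\end{proof}

\begin{corollary}\label{C1}
(i) $\int e^{\kappa'\sqrt E}d\nu<\infty$ for $\kappa'<\kappa$.

(ii) The Krylov chain is infinite, and $b_1^2\cdots b_n^2\ge(cn^4)^n$.

(iii) For $\kappa'>\kappa$ and $\epsilon>0$, we have $\nu([E-\epsilon\sqrt E,E])\ge e^{-\kappa'\sqrt E}$ for all large $E$.
\end{corollary}

\begin{proof}
(i) Take $R=1$ and $\xi_0=1$. This gives $\nu([n^2,(n+1)^2])\le e^{-n\kappa\sqrt{1-\delta}+O(\sqrt n)}$, with $\delta$ arbitrarily small.

(ii) Take $R=P^2$ with $P$ monic of degree $n$. Then $\int P^2d\nu_n\ge e^{-Bn}\int_IP^2d\xi\ge c^n$, by the extremal property of the Legendre polynomials. The minimum of the left side over $P$ is $b_1^2\cdots b_n^2/n^{4n}$.

(iii) Put $n=\lfloor\sqrt E\rfloor$, $h=\epsilon/2n$, $\xi_1=E/n^2-h$ and $s=\xi-\xi_1$. Let $l$ be an odd integer nearest to $D_1n$, with $D_1$ large. The function
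\[
f=(h^2-s^2)\Big(\frac{\sin(l\arcsin s)}{ls}\Big)^4e^{-Lns^2+nQ'(\xi_1)s}
\]
is of the form \eqref{test} with $\xi_0=\xi_1+Q'(\xi_1)/2L$, because the quotient is a polynomial. By \eqref{w}, the exponential times $w_n(\xi)/w_n(\xi_1)$ equals $\exp[-Lns^2+O(ns^2+\sqrt n|s|)]$. This is at most $B$ on $I$, with $B$ independent of $L$ for large $L$. It is at least $\frac12$ for $|s|\le1/n$ and large $n$.

The positive part of $\int_Ifw_n\,d\xi$ is thus at least $ch^2l^{-1}w_n(\xi_1)$, and the negative part is at most $Bl^{-3}w_n(\xi_1)$. Fix $D_1$ so that the first bound exceeds three times the second, and then fix $L$. Now \eqref{comp} gives $\int f\,d\nu_n\ge ch^2l^{-1}w_n(\xi_1)$. Since $f\le Bh^2$ for $|s|\le h$ and $f\le0$ elsewhere, $\nu_n(|s|\le h)\ge cw_n(\xi_1)/n$. The claim follows from \eqref{w}.
\end{proof}

\subsection{Lanczos algorithm at large $n$}

We now prove Theorem \ref{T1}. Regard the $p_k$ as polynomials in $\xi$, and define
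\[
\mathcal K(\xi,\xi')=\sum_{k<n}p_k(\xi)p_k(\xi'),\qquad d\rho_n=n^{-1}\mathcal K(\xi,\xi)\,d\nu_n,\qquad d\sigma_n=p_n^2\,d\nu_n.
\]

\paragraph{Limit measures.} The state $K_n$ is $e^{-S/2}$ times a polynomial of degree at most $d_0+4n$, and $\cH$ is quartic in the ladder operators of that Gaussian. Hence $a_n,b_n\le B(n+1)^2$. The $l$th moments of the probability measures $\rho_n$ and $\sigma_n$ are therefore at most $B^l$ for $n\ge l$. Every sequence of $n$ has a subsequence along which they converge, with all their moments, to compactly supported probability measures $\rho$ and $\sigma$ on $[0,\infty)$.

We claim that $\rho(\{0\})=0$. Let $H_n$ be the $n\times n$ truncation of the Lanczos matrix, which is positive definite. The normalized traces of the powers of $H_n/n^2$ differ from the moments of $\rho_n$ by $O(1/n)$. Thus $\rho$ is also the limiting eigenvalue distribution of $H_n/n^2$. The pivots $\Delta_k=\det H_{k+1}/\det H_k>0$ satisfy $a_{k+1}=\Delta_{k+1}+b_{k+1}^2/\Delta_k$. By Corollary \ref{C1}(ii),
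\[
\det H_n\ge\prod_{k=1}^n\frac{b_k^2}{a_k}\ge(cn^2)^n.
\]
The eigenvalues of $H_n/n^2$ are bounded above, so the fraction of them below $\epsilon$ is at most $B/|\log\epsilon|$. This proves the claim.

\paragraph{Loop equations.} For a smooth function $v$ with bounded derivative, let $[v](\xi,\xi')=(v(\xi)-v(\xi'))/(\xi-\xi')$. The squared Vandermonde determinant $\mathcal V=\prod_{i<j}(\xi_i-\xi_j)^2$ obeys
\[
\sum_iv(\xi_i)\,\partial_i\mathcal V=\sum_{i\ne j}[v](\xi_i,\xi_j)\,\mathcal V.
\]
Integrate over $n$ variables against $\nu_n$, and use $\mathcal V\propto(\det p_k(\xi_i))^2$. The result is
\begin{equation}\label{id1}
\sum_{k<n}\int v\,(p_k^2)'d\nu_n=\iint[v]\big(\mathcal K(\xi,\xi)\mathcal K(\xi',\xi')-\mathcal K(\xi,\xi')^2\big)d\nu_nd\nu_n.
\end{equation}
Subtracting this from the same identity with $n+1$ variables gives
\begin{equation}\label{id2}
\int v\,(p_n^2)'d\nu_n=2\iint[v]\big(p_n(\xi)^2\mathcal K(\xi',\xi')-p_n(\xi)p_n(\xi')\mathcal K(\xi,\xi')\big)d\nu_nd\nu_n.
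\end{equation}
Neither identity needs any smoothness of $\nu_n$. Since $\iint\mathcal K^2d\nu_nd\nu_n=n$, the subtracted terms are $O(n)$ in \eqref{id1} and $O(\sqrt n)$ in \eqref{id2}.

Let $\chi$ be smooth with compact support in $(0,\infty)$. For $R=p_k^2$ with $k\le n$, Proposition \ref{P1} gives
\[
\int f'd\nu_n=n\big(Q'(\xi_0)+O(\delta)\big)\int f\,d\nu_n.
\]
Multiply by $\sqrt{Ln/\pi}\,\chi(\xi_0)$ and integrate over $\xi_0$. With a tilde denoting convolution with the normalized Gaussian, we get
\[
\int(\tilde\chi\,p_k^2)'d\nu_n=n\int\widetilde{\chi Q'}\,p_k^2\,d\nu_n+O(\delta n).
\]
As $n\to\infty$ we have $\tilde\chi\to\chi$ in $C^1$ and $\widetilde{\chi Q'}\to\chi Q'$ uniformly, while $\int\tilde\chi'p_k^2d\nu_n=O(1)$. Apply \eqref{id1} and \eqref{id2} with $v=\tilde\chi$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{loop}
\iint[\chi]\,d\rho\,d\rho=\int\chi Q'd\rho,\qquad2\iint[\chi]\,d\rho\,d\sigma=\int\chi Q'd\sigma.
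\end{equation}
These equations extend to every smooth $\chi$ on $[0,\infty)$ with $\chi(0)=0$. Indeed, cutting $\chi$ off on $[0,\epsilon]$ keeps its Lipschitz constant bounded. The divided differences converge as $\epsilon\to0$ except at $(0,0)$, and that point has measure zero because $\rho(\{0\})=0$.

\paragraph{Solution.} Take $\chi=\xi/(\zeta-\xi)$ with $\zeta$ nonreal, so that $[\chi]=\zeta/((\zeta-\xi)(\zeta-\xi'))$. Let $G_\rho(\zeta)=\int(\zeta-\xi)^{-1}d\rho$, and define $G_\sigma$ in the same way. Then \eqref{loop} reads
\begin{equation}\label{loop2}
\zeta G_\rho^2=\frac\kappa2\int\frac{\sqrt\xi\,d\rho}{\zeta-\xi},\qquad2\zeta G_\rho G_\sigma=\frac\kappa2\int\frac{\sqrt\xi\,d\sigma}{\zeta-\xi}.
\end{equation}
At large $\zeta$ the second equation gives
\begin{equation}\label{norm}
\int\sqrt\xi\,d\sigma=4/\kappa.
\end{equation}
In terms of $Y=\sqrt\zeta\,G_\rho-\kappa/4$, equations \eqref{loop2} become $Y^2=\kappa^2/16-U_\rho$ and $2\sqrt\zeta\,YG_\sigma=-U_\sigma$, where
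\[
U_\rho(\zeta)=\frac\kappa2\int\frac{d\rho(\xi)}{\sqrt\zeta+\sqrt\xi}
\]
and likewise for $\sigma$. Both $U_\rho$ and $U_\sigma$ are analytic and have positive real part on $\mathbb C\setminus(-\infty,0]$. Therefore
\begin{equation}
G_\sigma^2=\frac{U_\sigma^2}{4\zeta\,(\kappa^2/16-U_\rho)}.
\end{equation}
This continues $G_\sigma^2$ meromorphically across $(0,\infty)$. Since $U_\rho'<0$ there, it has at most one pole $a>0$, and that pole is simple. It has no zeros in $\mathbb C\setminus\{0\}$, because $U_\sigma\neq0$ and $G_\sigma<0$ on the negative axis. The bound $|G_\sigma|\le|\im\zeta|^{-1}$ and the subharmonicity of $\log|G_\sigma^2|$ give $G_\sigma^2=O(|\zeta|^{-2})$ at the origin. At infinity $G_\sigma^2\sim\zeta^{-2}$.

It follows that $G_\sigma^2$ is rational, and equal to either $\zeta^{-2}$ or $1/(\zeta(\zeta-a))$. The first case contradicts \eqref{norm}. So $\sigma$ is the arcsine law on $[0,a]$, and \eqref{norm} gives $2\sqrt a/\pi=4/\kappa$. Thus $a=4\beta$ with $\beta=\pi^2/\kappa^2$. The limit is the same for all subsequences, so the full sequence $\sigma_n$ converges.

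The mean of $\sigma$ gives $a_n/n^2\to2\beta$. Put $q_n=b_n^2/n^4$. The second and fourth central moments give
\[
q_n+q_{n+1}\to2\beta^2,\qquad(q_n+q_{n+1})^2+q_{n-1}q_n+q_{n+1}q_{n+2}\to6\beta^4.
\]
The first relation implies $q_{n+2}-q_n\to0$, and the second then implies $q_nq_{n+1}\to\beta^4$. Hence $(q_n-q_{n+1})^2\to0$ and $q_n\to\beta^2$. This proves Theorem \ref{T1}.\qed

\section{Krylov state complexity in matrix model}\label{sec3}

A heuristic argument, which is not used in the proofs, explains the time $t_*$. The classical Hamiltonian of the chain is $2\beta n^2(1+\cos p)$. An orbit of energy $E$ escapes as $n\sim e^{2\pi\sqrt E\,t/\kappa}$. No orbit reaches infinity in finite time. However, the average of $n$ against $e^{-\kappa\sqrt E}$ diverges once $2\pi t/\kappa>\kappa$.

The proofs start from the identity
\begin{equation}\label{dist}
1-\sum_{k<n}|\psi_k(t)|^2=\min_{\deg P<n}\int|e^{-iEt}-P(E)|^2d\nu(E).
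\end{equation}
By complex conjugation we may take $t>0$. In Sections \ref{sec31} and \ref{sec32} we write $y=\sqrt E$.

\subsection{Finiteness before $t_*$}\label{sec31}

We expand plane waves through the Meixner--Pollaczek generating function. Bizeul and Klartag \cite{BK} used this function to study polynomial approximation under two sided exponential weights. Fix $0<2\eta<\kappa'<\kappa$. Then
\begin{equation}\label{fres}
e^{-ity^2}=(4\pi it)^{-1/2}\int_\Gamma e^{ik^2/4t}\cos(ky)\,dk,
\end{equation}
where $\Gamma$ is the polygonal path through $-\infty-i\eta$, $-\eta-i\eta$, $\eta+i\eta$ and $\infty+i\eta$.

The map $z=\tanh(\pi k/2\kappa')$ sends the strip $|\im k|<\kappa'/2$ onto the unit disc. As a function of $z$, $\cos(ky)$ is analytic and bounded by $e^{\kappa'y/2}$. Its Taylor polynomial of degree $2n-1$ is a polynomial in $E$ of degree less than $n$. The Lebesgue constant bound for partial sums, together with the Schwarz lemma, bounds the Taylor remainder by $B(\log n)\,e^{\kappa'y/2}|z|^{2n}$.

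On $\Gamma$, with $s=|\re k|$, we have $|z|^2\le1-ce^{-\pi s/\kappa'}$ and $|e^{ik^2/4t}|\le Be^{-\eta s/2t}$. Inserting the Taylor polynomial in \eqref{fres} therefore produces a polynomial $P$ with
\begin{align*}
|e^{-iEt}-P(E)|&\le B(\log n)\,e^{\kappa'y/2}\int_0^\infty e^{-\eta s/2t}\exp\big(-cne^{-\pi s/\kappa'}\big)ds\\
&\le B(\log n)\,e^{\kappa'y/2}\,n^{-\eta\kappa'/2\pi t}.
\end{align*}
By Corollary \ref{C1}(i), the quantity \eqref{dist} is at most $B(\log n)^2n^{-\eta\kappa'/\pi t}$. It tends to zero, so $\sum_k|\psi_k|^2=1$ and \eqref{dist} equals $T_n(t)$. Letting $\kappa'\to\kappa$ and $\eta\to\kappa/2$ proves Theorem \ref{T2}(a).\qed

\subsection{A criterion for divergence}\label{sec32}

A lower bound needs information on intervals of fixed length. We say that $\nu$ has \emph{resolution} $\delta$ if, for each $\kappa'>\kappa$,
\begin{equation}\label{res}
\nu([E,E+\delta])\ge e^{-\kappa'\sqrt E}\quad\text{for all large }E.
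\end{equation}

\begin{proposition}\label{P2}
There is an absolute constant $c_0>0$ with the following property. If $\nu$ has resolution $\delta$, $0<\theta\le1$ and $0<t\delta<c_0\theta^2$, then $T_n(t)\ge n^{-(1+\theta)t_*/t}$ for all large $n$.
\end{proposition}

\begin{proof}
Rescale the energy so that $\kappa=1$ and $t_*=1/2\pi$. This leaves $t\delta$ and $t_*/t$ unchanged. The constants $B_0,\dots,B_3$ below are absolute. Put $\gamma=(1+\theta)t_*/t$, and suppose that $T_n(t)<n^{-\gamma}$ for infinitely many $n$. We work along these $n$.

Let $P$ be the real part of the minimizer in \eqref{dist}, and fix $\kappa'\in(1,2)$. By \eqref{res}, every closed interval of length $\delta$ beyond some fixed $E_0$ contains a point, which we call a \emph{node}, where
\begin{equation}\label{node}
|P(E)-\cos Et|\le n^{-\gamma/2}e^{\kappa'\sqrt E/2}.
\end{equation}
Set $q(y)=P(y^2)$ and $M=\max_{y\in\mathbb R}|q(y)|e^{-\kappa'|y|/2}$. We show that $q$ has more zeros than its growth permits.

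\emph{Step 1: growth.} Chebyshev's bound for the interval $[y-2n,y+2n]$ gives, for real $y$ and $s$,
\[
\log|q(y+s)|\le\log M+\tfrac{\kappa'}2\big(|y|+\min(|s|,2n)\big)+2n\log(|s|/n)\,\mathbf 1_{|s|>2n}.
\]
The value $\log|q(y+iv)|$ is at most the Poisson integral of the right side. The term $\min(|s|,2n)$ has Poisson integral $\frac{|v|}\pi\log(1+4n^2/v^2)+O(|v|)$, and the last term contributes $O(|v|)$. Hence
\begin{equation}\label{grow}
\log|q(y+iv)|\le\log M+\tfrac{\kappa'}2|y|+k|v|+B_0,\qquad k=\frac{\kappa'}\pi\log n+B_0.
\end{equation}

\emph{Step 2: a bound on $M$.} By Cauchy's estimate on circles of radius $1/k$, the function $|q(y)|e^{-\kappa'|y|/2}$ has Lipschitz constant at most $B_1kM$. At the nodes it is at most $2$. Put $y_1=B_2\delta k$ with $B_2=\max(B_1,5)$. Every $y\ge y_1$ lies within $\delta/2y_1\le1/(2B_1k)$ of a node. If $M$ is attained at such a point, then $M\le2+M/2$.

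Otherwise $M\le\max_{[0,y_1^2]}|P|$. Let $l=\lceil y_1^2/\delta\rceil$, and choose nodes
\[
E_i\in[y_1^2+2i\delta,\;y_1^2+(2i+1)\delta],\qquad0\le i<l.
\]
They lie in $[0,3l\delta]$ and satisfy $|E_i-E_j|\ge|i-j|\delta$. On that interval the moduli of their Lagrange basis polynomials sum to at most $(6l)^{l-1}/(l-1)!\le(6e)^l$. Hermite's contour formula on $|E|=9l\delta$, together with \eqref{grow}, bounds the interpolation error by
\[
2^{1-l}M\exp\big[3(k+1)\sqrt{l\delta}+B_0\big].
\]
This is at most $M/2$ for large $n$, because $l\sim B_2^2\delta k^2$ and $B_2\log2>3$. Thus $M\le4(6e)^le^{\sqrt{3l\delta}}$. In both cases, for large $n$,
\begin{equation}\label{M}
\log M\le B_3\delta k^2.
\end{equation}

\emph{Step 3: counting zeros.} Define $y_2$ by $n^{-\gamma/2}e^{\kappa'y_2/2}=\frac14$, and take $c_0\le\pi/3$. By \eqref{node}, each interval $[j\pi/t,j\pi/t+\delta]$ inside $[E_0,y_2^2]$ contains a node where $(-1)^jP\ge\frac14$. Put $\epsilon=\theta/4$. Choose such a node at $y_0=(1-\epsilon)y_2+O(1)$, and let $r=y_2-y_0$.

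For $s\le r$, the sign changes give at least $4ty_0s/\pi-3$ zeros of $q$ within distance $s$ of $y_0$. Jensen's formula on the circle of radius $r$ about $y_0$, with \eqref{grow} and \eqref{M}, yields
\[
\frac4\pi ty_0r\le\frac2\pi kr+B_3\delta k^2+O(\log n).
\]
Multiply by $\pi t/k^2$, and note that $2ty_2/k\to(1+\theta)/\kappa'^2$. Letting $n\to\infty$ and then $\kappa'\to1$, we find
\[
\pi B_3\,t\delta\ge\epsilon(1+\theta)\big[(1-\epsilon)(1+\theta)-1\big]\ge\theta^2/8.
\]
This is a contradiction if $c_0\le1/(8\pi B_3)$.
\end{proof}

If $\nu$ has every resolution $\delta>0$, we may let $\theta\to0$. Together with Theorem \ref{T2}(a), this gives \eqref{tail}. It remains to verify \eqref{res} in the models.

\subsection{$U(N)$ model: BMN and BFSS}

The trace of $x^9$ decouples, so $\nu=\nu'*\nu''$. Here $\nu''$ is the spectral measure of that single mode. The measure $\nu'$ belongs to the remaining system, which is in our general setting and has the same $\kappa$, since Pauli matrices are traceless.

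For $\mu=0$ the mode is free, and $\nu''$ has density proportional to $E^{-1/2}e^{-2E/s_2}$. For $\mu>0$ and $s_2\ne\mu/6$ it is an oscillator of frequency $\mu/6$ in a squeezed vacuum. Then $\nu''$ has atoms at $(2j+\frac12)\mu/6$, $j\ge0$, of mass at least $e^{-B(j+1)}$. In both cases
\[
\nu''([E,E+\delta])\ge ce^{-BE}\qquad(E\ge0),
\]
with any $\delta>0$ for BFSS and with $\delta=\mu/3$ for BMN. Consequently
\[
\nu([E,E+\delta])\ge ce^{-B\epsilon\sqrt E}\,\nu'([E-\epsilon\sqrt E,E]).
\]
Since $\epsilon$ is arbitrary, Corollary \ref{C1}(iii) gives resolution $\delta$. Proposition \ref{P2} now proves Theorem \ref{T2}(b) for BFSS. For BMN it gives $T_n(t)\ge1/n$ for large $n$ in the range stated in Theorem \ref{T2}(c), which proves that part.\qed

The trace mode serves only to fill possible gaps in the spectrum. Its own complexity is finite at all times, and $t_*$ is set by the $SU(N)$ interaction.

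\subsection{$N=4$ model: Integrable fuzzy sphere}

In the variables $x_\pm=(y\pm x)/\sqrt2$ the potential \eqref{IFS} is $W(x_+)+W(x_-)$, where
\[
W(x)=x^2(x-m)^2,\qquad m=\mu/\sqrt2.
\]
The initial state is a product of two normalized Gaussians $\Phi_0\propto e^{-\mu x^2}$. Let $\lambda_j$ be the eigenvalues of $\mathfrak h=-\frac12\partial^2+W$, and let $\pi_j$ be their weights in $\Phi_0$. Then
\begin{equation}
\nu=\sum_{j,k}\pi_j\pi_k\,\delta_{\lambda_j+\lambda_k}.
\end{equation}
We show that no weight is accidentally small, and that the sums $\lambda_j+\lambda_k$ leave no gaps.

\begin{lemma}\label{L2}
For large $j$, $\pi_j\ge c\lambda_j^{-3/4}e^{-2\mu\sqrt{\lambda_j}}$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$. Let $-X$ be the left turning point, so that $X\le\lambda^{1/4}$ and $X\sim\lambda^{1/4}$. Put $x=-X-s$ and $\alpha=|2W'(-X)|^{1/3}\sim2X$.

\emph{The eigenfunction.} Normalize the eigenfunction $\phi$ to equal $1$ at $s=0$. For $s>0$ it is positive and decreasing. In the variable $\varsigma=\alpha s$ its equation tends to Airy's equation, and positivity bounds its slope at the origin. Hence $\phi\to\Ai(\varsigma)/\Ai(0)$ locally in $C^1$.

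The Sonin function $\phi^2+\phi'^2/(2(\lambda-W))$ has $x$ derivative $\phi'^2W'/(2(\lambda-W)^2)$. It is $O(1)$ at $\varsigma=-1$, it decreases from there up to $x=0$, and it changes by a factor $1+o(1)$ on $[0,m/2]$. By the symmetry of $W$ about $m/2$,
\begin{equation}\label{phi}
\|\phi\|_\infty\le B,\qquad\|\phi\|_2^2\le BX.
\end{equation}

\emph{Moving the Gaussian to the turning point.} We use $\braket{\phi|\Phi_0}=\lambda^{-n}\braket{\phi|\mathfrak h^n\Phi_0}$, where $n$ is the integer nearest to $2\mu X\lambda/|W'(-X)|\sim\mu X^2/2$. Apply \eqref{formal} to $\mathfrak h$, with the normalization constant factored out. It gives
\begin{equation}\label{hn}
\mathfrak h^n\Phi_0=W^n\Phi_0\sum_{i\le n}\frac{n!}{(n-i)!\,n^i}\Big(\frac{n^2}W\Big)^iC_{i,n}(z),\qquad z=x/\sqrt n.
\end{equation}
By \eqref{Cb} the sum converges to $A(z^{-4},z)$, locally uniformly for complex $z\ne0$. The limit is positive for real $z$.

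By the choice of $n$, the function $\log(W^n\Phi_0)$ has derivative $O(1/X)$ at $s=0$. Its second derivative is at most $-2\mu$ for $x<0$, and is bounded for $|s|\le X/2$. So $U=\mathfrak h^n\Phi_0/(\mathfrak h^n\Phi_0)(-X)$ equals $1$ at $s=0$, and
\begin{equation}\label{U}
|U|+|U'|+|U''|\le Be^{-\mu s^2/2}\qquad(|s|\le X/2).
\end{equation}

We claim that the $L^2$ norm of $U$ on $|s|\ge X/4$ is $O(e^{-cX})$. Equations \eqref{Cb} and \eqref{hn} give $|\mathfrak h^n\Phi_0|\le B_\epsilon\max(W,\epsilon n^2)^n\Phi_0$ on the whole line, whereas $(\mathfrak h^n\Phi_0)(-X)\ge(cn^2)^n$. For small $\epsilon$ the region $W\le\epsilon n^2$ therefore contributes $O(e^{-n})$. On the rest of $x<0$ we use the concavity just noted. On the rest of $x>0$ we compare with the point $-x$, using
\[
\frac{W(x)^n}{W(-x)^n}=\Big(\frac{x-m}{x+m}\Big)^{2n}.
\]
This ratio is at most $e^{-cX}$ for $x\le2X$, and at most $1$ beyond. The claim follows.

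\emph{The overlap.} Let $\vartheta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a fixed large $\ell$, split
\[
U=U\vartheta(\alpha s/\ell)+U_1+U\big(1-\vartheta(4s/X)\big).
\]
As $\lambda\to\infty$, the contribution of the first term to $\alpha\braket{\phi|U}$ tends to $\Ai(0)^{-1}\int\Ai(\varsigma)\vartheta(\varsigma/\ell)d\varsigma$. This is close to $1/\Ai(0)$ for large $\ell$. The contribution of the last term tends to zero, by the claim and \eqref{phi}.

The middle term is supported in $\ell/\alpha\le|s|\le X/2$, where $W-\lambda$ is comparable to $\alpha^3s$. The eigenvalue equation, \eqref{phi} and \eqref{U} give
\[
\alpha\Big|\int\phi\,U_1\,ds\Big|=\frac\alpha2\Big|\int\phi\,\Big(\frac{U_1}{W-\lambda}\Big)''ds\Big|\le\frac B{\alpha^2}\int_{\ell/\alpha}^\infty\frac{ds}{s^3}\le\frac B{\ell^2},
\]
with $B$ independent of $\ell$. Thus $\braket{\phi|U}\ge c/X$. Since $W(-X)=\lambda$, it follows that $\braket{\phi|\Phi_0}\ge ce^{-\mu X^2}/X$. Squaring and dividing by $\|\phi\|_2^2$ proves the lemma.
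\end{proof}

We next use the known eigenvalue expansion for a real quartic polynomial potential \cite{HR}, see also \cite{Shin}:
\begin{equation}\label{eig}
\lambda_j=\Theta(j)+o(1),\qquad\Theta(j)=\sum_{i=0}^4\gamma_i\,j^{i/3},\quad\gamma_4>0.
\end{equation}

\begin{lemma}\label{L3}
Fix an integer $p\ge2$. As $E\to\infty$ there are $j,k\to\infty$ with $\lambda_j+\lambda_k=E+o(1)$ and $\lambda_k/\lambda_j\to p^{-4}$.
\end{lemma}

\begin{proof}
We follow a lattice line that is nearly tangent to the level curve, a classical device in lattice point problems. Let $\Lambda_J(l)=\Theta(J-l)+\Theta(pl)$, with $l/J$ near $1/(1+p^4)$. There $\Lambda_J''$ is comparable to $J^{-2/3}$, and $\Lambda_J$ has a minimum at a point $l_J\sim J/(1+p^4)$. The minimum values tend to infinity in steps of size $O(J^{1/3})$.

Choose an integer $J$ with $0\le E-\Lambda_J(l_J)\le BJ^{1/3}$. Then $\Lambda_J(l)=E$ has a real solution with $|l-l_J|\le BJ^{1/2}$. Near this solution $|\Lambda_J'|\le BJ^{-1/6}$, so rounding $l$ to an integer changes $\Lambda_J$ by $o(1)$. Take $j=J-l$ and $k=pl$, and apply \eqref{eig}.
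\end{proof}

Apply Lemma \ref{L3} at the midpoint of $[E,E+\delta]$. With Lemma \ref{L2} and $\kappa=2\mu$, we obtain
\[
\nu([E,E+\delta])\ge\pi_j\pi_k\ge\exp\big[-\kappa\big(1+p^{-2}+o(1)\big)\sqrt E\,\big].
\]
Since $p$ and $\delta$ are arbitrary, $\nu$ has every resolution. This completes the proof of Theorem \ref{T2}.\qed

\section{Summary and conclusions}

At finite mass deformation, the far end of the Krylov chain of a Gaussian state is governed by the single number $\kappa$ in \eqref{kappa}. The Lanczos coefficients obey $a_n\sim2b_n\sim2\pi^2n^2/\kappa^2$. At fixed initial state, the mass terms, the Myers term and the fermions do not affect this limit. In the full model $\kappa$ is attained on a $2\times2$ fuzzy sphere, which is why it does not depend on $N$.

The same number fixes the time $t_*=\kappa^2/2\pi$ before which the complexity is finite. In the IFS and $U(N)$ BFSS models this time is sharp. By \eqref{tail}, the $p$th moment of the Krylov position in these models is finite for $|t|<t_*/p$ and infinite for $|t|>t_*/p$, although no probability leaves the chain. Both the quadratic growth and the divergence occur in the integrable model, so neither is a sign of chaos.

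The following questions remain open.
\begin{itemize}
\item We have not proved divergence for the PFS and Coulomb models, for gauge group $SU(N)$, or for the BMN model outside the range of Theorem \ref{T2}(c). The missing input is the spectral bound \eqref{res}. The endpoint $|t|=t_*$ is undecided in all models.
\item Our limits are taken at fixed $\mu$ and $N$. The crossover at $n\sim\mu^3$, and the 't~Hooft limit, require estimates that are uniform in these parameters.
\item We have treated states only. The operator complexity considered in \cite{R2} involves a two sided spectral measure and needs a separate analysis.
\end{itemize}

\end{document}
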